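\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\er}{\mathord{?}}

\begin{document}
\title{Exact Common Information of the Erasure Source\\ by Greedy Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar, Li, and El Gamal proved that the exact common information rate $\Gbar(X;Y)$ of the Symmetric Binary Erasure Source equals its Wyner common information $J(X;Y)$. This paper gives a short proof from first principles. The common randomness is obtained by partitioning the erasure patterns greedily, and its entropy is bounded by the chain rule. The proof uses no random codebook, typical sequences, or error event, and it does not assume that $J(X;Y)$ is known. It shows that $nJ(X;Y)\le G(X^n;Y^n)\le nJ(X;Y)+\log(n+1)+\log e$ for every block length $n$ and every erasure probability $p$. We also show that for $1/2<p<1$ the excess of $G(X^n;Y^n)$ over $nJ(X;Y)$ is $(1/2)\log n+O(1)$.
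\end{abstract}

\section{Introduction}

Why can the output of an erasure channel and its input be generated exactly with no more common randomness than it takes to generate them approximately? The rate needed for approximate distributed generation of a pair of sources is the Wyner common information $J(X;Y)$~\cite{Wyner}. Kumar, Li, and El Gamal~\cite{KLE} defined the corresponding rate $\Gbar(X;Y)$ for exact generation, and their main theorem states that the two rates agree for the Symmetric Binary Erasure Source (SBES). Their proof starts from Cuff's description of the optimal auxiliary random variable for this source~\cite{Cuff}. It covers the typical erasure patterns by a random codebook using the covering lemma, treats the uncovered patterns separately, and identifies the limiting rate with a mutual information.

Later proofs obtain the theorem from more general results. Vellambi and Kliewer~\cite{VK} and Yu and Tan~\cite{YT} gave sufficient conditions for the two rates to agree, and the SBES is treated in this way in~\cite[Sec.~5.5]{YTbook}. Yu and Tan also showed that the rates can differ, and Yu~\cite{Yu} recently found a single-letter formula for $\Gbar(X;Y)$ for all finite alphabets. The deduction for the SBES from~\cite{YT} or~\cite{Yu} is brief, but it rests on a random coding theorem for the R\'enyi divergence of order $\infty$ and on the conversion of such codes into exact ones.

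In this paper we give a direct proof. As in~\cite{KLE}, the common randomness names a set $t$ that contains the unerased coordinates and lists the source bits on $t$. Listing these bits costs $|t|$ bits. We choose the sets so that nearly $2^{|t|}$ equally likely patterns share the same $t$, which saves nearly $|t|$ bits in describing the pattern. The cost and the saving cancel, and only the entropy of the pattern is left. Suitable sets can be picked one at a time by averaging. Greedy selection against a fractional cover is classical~\cite{Lovasz}, and its analysis under an entropy objective, with a loss of $\log e$, comes from work on minimum entropy set cover~\cite{HK,CFJ}. Our contribution is to observe that this idea can replace the whole coding argument. No result from these references is used in the proofs.

The next section gives the definitions and two short lower bounds. In Section~\ref{sec:main} we construct the common randomness and complete the proof of the theorem. Section~\ref{sec:second}, which the theorem does not need, determines $G(X^n;Y^n)$ up to an additive constant.

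\section{Definitions and Properties}\label{sec:def}

Logarithms are to base 2, $H(p)$ is the binary entropy function, and the auxiliary random variables $W$ are discrete. For a pair $(X,Y)$, the Wyner common information and the common entropy are
\[
J(X;Y)=\inf_{W:\,X\to W\to Y} I(W;X,Y),\qquad G(X;Y)=\inf_{W:\,X\to W\to Y}H(W).
\]
With $(X^n,Y^n)$ denoting $n$ independent copies of $(X,Y)$, the exact common information rate is
\[
\Gbar(X;Y)=\lim_{n\to\infty}\frac1n G(X^n;Y^n).
\]
Its operational meaning is given in~\cite[Prop.~2]{KLE}. For the SBES, the existence of the limit will follow from our bounds.

In the SBES with erasure probability $p\in[0,1]$, $X$ is a fair bit. Independently of $X$, the output $Y$ is the erasure symbol $\er$ with probability $p$ and equals $X$ otherwise. Let
\[
C(p)=\begin{cases}1&\text{if }p\le 1/2,\\ H(p)&\text{if }p>1/2.\end{cases}
\]

\subsection{Two lower bounds}

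Both bounds are known, the first from~\cite{Cuff} and the second from~\cite{KLE}. We prove them to keep the paper self-contained.

\begin{enumerate}
\item For the SBES, $J(X;Y)\ge C(p)$.
\begin{proof}
Let $X\to W\to Y$. Given $W=w$, the support of $(X,Y)$ is a product set that contains neither $(0,1)$ nor $(1,0)$. It therefore lies in one of
\begin{equation}\label{eq:three}
\{0\}\times\{0,\er\},\qquad \{1\}\times\{1,\er\},\qquad \{0,1\}\times\{\er\}.
\end{equation}
Each set has two elements, so $I(W;X,Y)\ge H(X,Y)-1=H(p)$. If $p\le1/2$, each set also has probability at most $1/2$. By the log-sum inequality, $D(p_{X,Y|W=w}\|p_{X,Y})\ge1$ for every $w$, and averaging over $w$ gives $I(W;X,Y)\ge1$.
\end{proof}

\item $G(X^n;Y^n)\ge nJ(X;Y)$.
\begin{proof}
If $X^n\to W\to Y^n$, then $X_i\to W\to Y_i$ for each $i$. Since the pairs $(X_i,Y_i)$ are independent,
\[
H(W)\ge I(W;X^n,Y^n)\ge\sum_{i=1}^n I(W;X_i,Y_i)\ge nJ(X;Y).\qedhere
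\]
\end{proof}
\end{enumerate}

\section{Exact Common Information Rate of the SBES}\label{sec:main}

Let $S=\{i:Y_i\ne\er\}$ be the set of unerased coordinates. It is independent of $X^n$, its entropy is $nH(p)$, and sets of the same size are equally likely values of $S$. For $t\subseteq[1:n]$, write $X(t)=(X_i:i\in t)$.

The following lemma supplies one step of the greedy construction.

\begin{lemma}\label{lem:step}
Let $p\ge1/2$, let $\Uc$ be a family of subsets of $[1:n]$, and let $u=\P\{S\in\Uc\}>0$. There exist a set $t\subseteq[1:n]$ and a family $\Ac\subseteq\Uc$, consisting of subsets of $t$ of equal size, such that
\begin{equation}\label{eq:step}
|\Ac|\ge\frac{2^{|t|}\,u}{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Form a random set $T$ by including each coordinate independently with probability $2(1-p)\le1$. A uniformly chosen subset of $T$ then has the same distribution as $S$, so
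\[
u=\E\left[\frac{|\{s\in\Uc:s\subseteq T\}|}{2^{|T|}}\right].
\]
Hence some set $t$ has at least $2^{|t|}u$ subsets in $\Uc$. These subsets have at most $n+1$ different sizes. Let $\Ac$ consist of those of the most frequent size.
\end{proof}

We can now prove the theorem of~\cite{KLE}, in a form that holds at every block length.

\begin{theorem}\label{thm:main}
For the SBES with any $p\in[0,1]$ and for every $n\ge1$,
\[
nC(p)\le nJ(X;Y)\le G(X^n;Y^n)\le nC(p)+\log(n+1)+\log e.
\]
In particular, $\Gbar(X;Y)=J(X;Y)=C(p)$.
\end{theorem}

\begin{proof}
The first two inequalities are Properties 1 and 2. For $p\le1/2$, the third follows by taking $W=X^n$. Assume from now on that $p>1/2$.

\smallskip
\noindent\emph{Construction:} Let $\Uc_1$ be the family of all subsets of $[1:n]$. As long as $u_m=\P\{S\in\Uc_m\}$ is positive, apply Lemma~\ref{lem:step} to $\Uc_m$ to obtain $t_m$ and $\Ac_m$, and put $\Uc_{m+1}=\Uc_m\setminus\Ac_m$. Each $\Ac_m$ is nonempty, so the process ends. Let $M$ be the index for which $S\in\Ac_M$, which exists with probability one, and define
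\[
W=(M,X(t_M)).
\]

\noindent\emph{Markovity:} The event $\{W=(m,a)\}$ is the intersection of $\{S\in\Ac_m\}$ and $\{X(t_m)=a\}$. Conditioned on it, $S$ and $X^n$ therefore remain independent. On this event $S\subseteq t_m$, so $Y^n$ is determined by $S$ and the fixed string $a$. Thus $X^n\to W\to Y^n$.

\smallskip
\noindent\emph{Entropy:} Since $\P\{M=m\}=u_m-u_{m+1}$ and $\log(1/v)$ is decreasing,
\begin{equation}\label{eq:int}
\E\log\frac1{u_M}=\sum_m(u_m-u_{m+1})\log\frac1{u_m}\le\int_0^1\log\frac1v\,dv=\log e.
\end{equation}
Therefore,
\begin{align*}
H(W)&\overset{(a)}{=}H(M)+\E|t_M|\\
&\overset{(b)}{\le}H(M)+\E\log|\Ac_M|+\log(n+1)+\log e\\
&\overset{(c)}{=}H(M)+H(S|M)+\log(n+1)+\log e\\
&\overset{(d)}{=}nH(p)+\log(n+1)+\log e,
\end{align*}
where $(a)$ holds because $X^n$ is uniform and independent of $M$; $(b)$ follows from \eqref{eq:step} and \eqref{eq:int}; $(c)$ holds because $S$ is uniform on $\Ac_m$ given $M=m$; and $(d)$ holds because $M$ is a function of $S$.

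This proves the third inequality. Dividing by $n$ and letting $n\to\infty$ gives the last assertion.
\end{proof}

\noindent{\bf Remark}: The two-stage erasure in Lemma~\ref{lem:step} is Cuff's optimal cascade~\cite{Cuff}. We use it only as a distribution to average over. Its optimality, which is an input to the proof in~\cite{KLE}, is not needed. Note also that $W$ is a function of the actual pair $(X^n,Y^n)$, so there is no approximation error to repair.

\section{Computing $G(X^n;Y^n)$}\label{sec:second}

For $p\le1/2$ we have shown that $G(X^n;Y^n)=n$, and for $p=1$ it is zero. For the remaining values of $p$, a logarithmic term is unavoidable, and the greedy construction attains its exact coefficient when the sizes in Lemma~\ref{lem:step} are counted more carefully.

\begin{proposition}\label{prop:second}
For the SBES with $1/2<p<1$ and for every $n\ge1$,
\[
\log\frac{(2p-1)\sqrt{1-p}}{ep}\;\le\;G(X^n;Y^n)-nH(p)-\frac12\log n\;\le\;4.5.
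\]
\end{proposition}

The Appendix contains the proof. We have not found this result in the literature. A related logarithmic redundancy, for exact channel simulation with unlimited common randomness, was determined by Sriramu and Wagner~\cite{SW}.

\section{Conclusion}

We proved that the exact and Wyner common information rates of the SBES are equal by partitioning the erasure patterns greedily and applying the chain rule. The same partition is within a constant of optimal at every block length, for each fixed $p$. Does $G(X^n;Y^n)-nH(p)-(1/2)\log n$ converge for $1/2<p<1$? Our construction also depends on the independence of $S$ and $X^n$, which survives the removal of any family of patterns. It would be interesting to know whether a greedy argument can reach the general formula of~\cite{Yu}, where no such independence is available.

\appendices
\section{Proof of Proposition~\ref{prop:second}}

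\noindent\emph{Upper bound:} In the proof of Lemma~\ref{lem:step}, take a set $t$ with at least $2^{|t|}u$ subsets in $\Uc$, and let $r=\sqrt{n/(2u)}$. The size of a uniformly chosen subset of $t$ has mean $|t|/2$ and variance at most $n/4$. By Chebyshev's inequality, at most $2^{|t|}u/2$ subsets of $t$ have size farther than $r$ from $|t|/2$. Hence at least $2^{|t|}u/2$ subsets of $t$ lie in $\Uc$ and have one of at most $2r+1\le(5/2)\sqrt{n/u}$ sizes. Taking the most frequent of these sizes replaces \eqref{eq:step} by
\[
|\Ac|\ge\frac{2^{|t|}u^{3/2}}{5\sqrt n}.
\]
With this bound, the proof of Theorem~\ref{thm:main} gives
\[
H(W)\le nH(p)+\frac12\log n+\log5+\frac32\log e,
\]
and $\log5+(3/2)\log e<4.5$.

\smallskip
\noindent\emph{Lower bound:} We first note that for $0\le k\le m$,
\begin{equation}\label{eq:binom}
2^{-m}\binom mk\le\frac1{\sqrt{m+1}}\le\frac1{\sqrt{k+1}}.
\end{equation}
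Indeed, for $m=2j$ or $m=2j-1$, the maximum over $k$ of the left-hand side is $\prod_{i=1}^j\frac{2i-1}{2i}$, whose square is at most $\prod_{i=1}^j\frac{2i-1}{2i+1}=\frac1{2j+1}$.

Let $q=1-p$, $K=|S|$, and $\pi_k=q^kp^{n-k}$. Suppose $X^n\to W\to Y^n$, and fix $w$ with $p_W(w)>0$. Let $t$ be the set of coordinates $i$ for which $\P\{Y_i\ne\er\,|\,W=w\}>0$. Given $W=w$, we have $S\subseteq t$. Applying \eqref{eq:three} to each pair $(X_i,Y_i)$ with $i\in t$ shows that $X(t)$ equals a fixed string $a$. Hence
\[
\P\{W=w,K=k\}\le\P\{X(t)=a,\ S\subseteq t,\ |S|=k\}=2^{-|t|}\binom{|t|}k\pi_k\le\frac{\pi_k}{\sqrt{k+1}},
\]
by \eqref{eq:binom} if $k\le|t|$ and trivially otherwise. Let $F(k|w)=\P\{K\ge k\,|\,W=w\}$. Since $\pi_{k+1}/\pi_k=q/p<1$, summing a geometric series gives
\[
p_W(w)F(k|w)\le\frac p{2p-1}\cdot\frac{\pi_k}{\sqrt{k+1}}.
\]
Substitute $(W,K)$ for $(w,k)$, and take negative logarithms and expectations. Since $\E\log(1/\pi_K)=H(S)=nH(p)$, we obtain
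\[
H(W)+\E\log\frac1{F(K|W)}\ge nH(p)+\frac12\E\log(K+1)+\log\frac{2p-1}p.
\]
The computation in \eqref{eq:int}, applied for each $w$ to the decreasing sequence $F(k|w)$, shows that $\E\log(1/F(K|W))\le\log e$. Finally,
\[
\E\frac1{K+1}=\int_0^1(p+qv)^n\,dv\le\frac1{nq},
\]
so $\E\log(K+1)\ge\log(nq)$ by Jensen's inequality. Combining these bounds yields
\[
H(W)\ge nH(p)+\frac12\log n+\log\frac{(2p-1)\sqrt q}{ep},
\]
which completes the proof.

\end{document}
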